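\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\p}{\mathbf{p}}
\DeclareMathOperator{\BL}{BL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[Continuity of the Brascamp--Lieb constant]{Continuity of the Brascamp--Lieb constant via Hadamard's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bennett, Bez, Cowling and Flock showed that the best constant in the Brascamp--Lieb inequality depends continuously on the linear maps involved. We deduce this in a few lines from Lieb's gaussian formula and Hadamard's determinant inequality, treating all ranks and exponents at once.
\end{abstract}
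\maketitle

\section{Introduction}
The inequalities of H\"older, Young and Loomis--Whitney are all instances of the Brascamp--Lieb inequality
\begin{equation}\label{BL}
\int_{\R^n}\prod_{j=1}^m (f_j\circ L_j)^{p_j}\leq C\prod_{j=1}^m\left(\int_{\R^{n_j}}f_j\right)^{p_j}.
\end{equation}
Here $\bL=(L_j)_{j=1}^m$ is a tuple of linear surjections $L_j:\R^n\to\R^{n_j}$, the exponents $\p=(p_j)_{j=1}^m$ lie in $[0,1]$, and the $f_j$ range over the nonnegative integrable functions. The least admissible $C\in(0,\infty]$ is called the \textit{Brascamp--Lieb constant} and is written $\BL(\bL,\p)$.

For a tuple $\bA=(A_j)_{j=1}^m$ of symmetric positive definite $n_j\times n_j$ matrices, put
\[
M(\bL,\bA)=\sum_{j=1}^m p_jL_j^*A_jL_j,\qquad
G(\bL,\bA)=\frac{\prod_{j=1}^m(\det A_j)^{p_j/2}}{(\det M(\bL,\bA))^{1/2}},
\]
with $G(\bL,\bA)=\infty$ if the denominator vanishes. Lieb's classical theorem \cite{Lieb} (see also \cite{BCCT}) says that centred gaussians determine the constant in \eqref{BL}, that is,
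\begin{equation}\label{gauss}
\BL(\bL,\p)=\sup_{\bA}G(\bL,\bA).
\end{equation}
This supremum need not be attained, and maximising sequences may degenerate, so its dependence on $\bL$ is not evident from the formula. Valdimarsson \cite{V} established differentiability at the so-called simple data. Bennett, Bez, Flock and Lee \cite{BBFL}, with a view to multilinear Kakeya and restriction estimates, proved boundedness near any point where the constant is finite. Our subject is the following theorem of Bennett, Bez, Cowling and Flock.

\begin{theorem}[\cite{BBCF}]\label{main}
For every $\p$, the map $\bL\mapsto\BL(\bL,\p)$ is continuous, with values in $(0,\infty]$.
\end{theorem}

In particular, the constant tends to infinity on approach to any point at which it is infinite. An example in \cite{BBCF} shows that differentiability can fail.

The proof in \cite{BBCF} starts from \eqref{gauss} and has three parts. The determinant of $M(\bL,\bA)$ is expanded by the Cauchy--Binet formula into $\binom{n_1+\dots+n_m}{n}$ terms, which extends a rank-one formula of Barthe \cite{Barthe}. The supremum over the eigenvalues of the $A_j$ is shown to be a continuous function of the coefficients in this expansion. Finally, continuity is transferred to the supremum over the eigenvectors by compactness. Bez, Gauvan and Tsuji \cite{BGT} follow the same scheme for operator and quiver capacities, with mixed discriminants as the coefficients. Bennett, Bez, Buschenhenke, Cowling and Flock \cite{BBBCF} refine it to obtain local H\"older continuity. A different proof for rational data, due to Garg, Gurvits, Oliveira and Wigderson \cite{GGOW}, rests on the analysis of the operator scaling algorithm. For rational $\p$ the constant is even semi-algebraic where it is finite, by a recent theorem of Chindris and Derksen \cite{CD} whose proof uses continuity.

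The purpose of this paper is to give a simpler proof of Theorem \ref{main}. Like its predecessors it starts from \eqref{gauss}, but it does not expand the determinant. There are consequently no minors or mixed discriminants, no formula of Barthe type, and no auxiliary optimisation problem whose continuity has to be proved. Instead, we turn a good gaussian for nearby maps into a good gaussian for $\bL$ by rotating its axes, and we check this with one application of Hadamard's inequality.

Several ingredients come from earlier work. From \cite{BBCF} we keep the use of compactness for the eigenvectors of the $A_j$, and the observation that coefficients vanishing in the limit can be ignored while the others change by a factor close to $1$. Reductions to the diagonal case by compactness are also familiar in invariant theory; see \cite{BoLa}. The matrix $M(\bL,\bA)$ is diagonalised in the proof of the finiteness criterion in \cite{BCCT}, and the equality case of \eqref{had} below is used in \cite{CD} to evaluate the constant for geometric data. The step that we have not seen elsewhere is the use of Hadamard's inequality in a \emph{limit} of eigenbases of these matrices, which allows one to compare the entries of the $L_j$ directly.

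\subsubsection*{Structure of the paper}
Section \ref{sec:proof} contains the whole proof of Theorem \ref{main}. Section \ref{sec:holder} is a supplement, not needed for that proof, in which the same inequality yields a short derivation of H\"older continuity.

\section{Hadamard's inequality and the proof of Theorem \ref{main}}\label{sec:proof}

Let $M$ be a positive semidefinite $n\times n$ matrix and $(v_s)_{s=1}^n$ an orthonormal basis of $\R^n$. Hadamard's inequality \cite[\S7.8]{HJ} states that $\det M\leq\prod_s\langle Mv_s,v_s\rangle$, and equality clearly holds if the $v_s$ are eigenvectors of $M$. Thus, if each $A_j$ has an orthonormal eigenbasis $(u_{jr})_{r=1}^{n_j}$ with eigenvalues $a_{jr}$, then
\begin{equation}\label{had}
\det M(\bL,\bA)\leq\prod_{s=1}^n\sum_{j,r}p_j\,a_{jr}\,\langle L_jv_s,u_{jr}\rangle^2,
\end{equation}
with equality if the $v_s$ are eigenvectors of $M(\bL,\bA)$.

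\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{gauss}, $\BL(\cdot,\p)$ is a supremum of continuous $(0,\infty]$-valued functions, so it is lower semicontinuous. For upper semicontinuity, suppose that $\bL^k\to\bL$ and that $\BL(\bL^k,\p)>c>0$ for all $k$. We must show that $\BL(\bL,\p)\geq c$.

Choose $\bA^k$ with $G(\bL^k,\bA^k)>c$. Let $(u^k_{jr})_r$ be an orthonormal eigenbasis of $A_j^k$, with eigenvalues $a^k_{jr}$, and let $(v^k_s)_s$ be an orthonormal eigenbasis of $M(\bL^k,\bA^k)$. Passing to a subsequence, we may assume that these bases converge to orthonormal bases $(u_{jr})_r$ and $(v_s)_s$. Given $t>1$, fix $k$ so large that
\begin{equation}\label{entries}
\langle L_jv_s,u_{jr}\rangle^2\leq t\,\langle L^k_jv^k_s,u^k_{jr}\rangle^2\qquad\text{for all }j,r,s.
\end{equation}
This is possible because each of these finitely many inequalities is trivial if its left side is zero, and otherwise holds for large $k$ by convergence.

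Let $A_j$ be the matrix with the eigenvalues $a^k_{jr}$ of $A_j^k$ and the limiting eigenvectors $u_{jr}$. Using in turn \eqref{had}, \eqref{entries} and the equality case of \eqref{had}, we find
\begin{align*}
\det M(\bL,\bA)&\leq\prod_{s=1}^n\sum_{j,r}p_j\,a^k_{jr}\,\langle L_jv_s,u_{jr}\rangle^2\\
&\leq t^n\prod_{s=1}^n\sum_{j,r}p_j\,a^k_{jr}\,\langle L^k_jv^k_s,u^k_{jr}\rangle^2
=t^n\det M(\bL^k,\bA^k).
\end{align*}
Since $\det A_j=\det A_j^k$, it follows that
\[
\BL(\bL,\p)\geq G(\bL,\bA)\geq t^{-n/2}G(\bL^k,\bA^k)>t^{-n/2}c.
\]
Letting $t\to1$ completes the proof.
\end{proof}

\begin{remark*}
No bound on the eigenvalues $a^k_{jr}$ was needed, nor any finiteness assumption. It is the rotation of the axes that makes this possible. For example, let $m=n=2$ and $\p=(1/2,1/2)$, let $\bL=(I,I)$, and let $\bL'=(I,R_\theta)$, where $R_\theta$ is the rotation through a small angle $\theta\neq0$. If $D=\diag(\lambda,\lambda^{-1})$ and $\bA'=(D,R_\theta DR_\theta^*)$, then $G(\bL',\bA')=1$, whereas
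\[
G(\bL,\bA')=\left(1+\tfrac14(\lambda-\lambda^{-1})^2\sin^2\theta\right)^{-1/2}\to0\qquad\text{as }\lambda\to\infty.
\]
So $\bA'$ itself is of no use at $\bL$, although the rotated tuple $\bA=(D,D)$ satisfies $G(\bL,\bA)=1$.
\end{remark*}

\section{A quantitative variant}\label{sec:holder}

If one truncates the eigenvalues rather than moving the eigenvectors, then \eqref{had} gives a modulus of continuity, and no subsequences are required. We obtain in this way the following form of the H\"older continuity first proved in \cite{BBBCF}. Write $\|\bL\|^2=\sum_j\tr(L_j^*L_j)$, and interpret $\infty^{-1/n}$ as $0$.

\begin{theorem}\label{holder}
There is $\alpha\in(0,1)$, depending only on $\p$ and the dimensions, such that for all $\bL$ and $\bL'$,
\[
\bigl|\BL(\bL,\p)^{-1/n}-\BL(\bL',\p)^{-1/n}\bigr|\leq 2\,(\|\bL\|+\|\bL'\|)^{1-\alpha}\,\|\bL-\bL'\|^{\alpha}.
\]
\end{theorem}

The truncation is supplied by the next lemma, which takes the place of the estimate for near-minimisers of exponential sums in \cite[Theorem 1.5]{BBBCF}. It is a special case of Hoffman's error bound for linear inequalities \cite{Hoffman}, and we include a direct proof.

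\begin{lemma}\label{trunc}
For every subspace $W$ of $\R^N$ there is $K>0$ with the following property. Given $w\in W$ and $T\geq0$, there exists $w'\in W$ such that $w'_i\leq\max\{w_i,-T\}$ and $w'_i\leq KT$ for every $i$.
\end{lemma}

\begin{proof}
The intersection of $W$ with a closed orthant is a polyhedral cone. By Minkowski's theorem \cite[\S7.2]{Schrijver} it therefore consists of the nonnegative combinations of finitely many vectors $g_\nu$. Fix such vectors for each of the $2^N$ orthants, scaled so that their nonzero coordinates have modulus at least $1$, and let $K$ exceed each of the corresponding sums $\sum_\nu|g_\nu|$.

Choose an orthant containing $w$, write $w=\sum_\nu\lambda_\nu g_\nu$ with $\lambda_\nu\geq0$, and set $w'=\sum_\nu\min\{\lambda_\nu,T\}g_\nu$. Then $|w'|\leq KT$. If the $i$th coordinate is nonnegative on this orthant, then $w'_i\leq w_i$. If it is nonpositive, then either $w'_i=w_i$, or some $\nu$ has $\lambda_\nu>T$ and $(g_\nu)_i\leq-1$, in which case $w'_i\leq-T$.
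\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Replacing $\bA$ by $\lambda\bA$ multiplies $G(\bL,\bA)^2$ by $\lambda^{\sum_jp_jn_j-n}$. We may thus assume that $\sum_jp_jn_j=n$, since otherwise the constant is identically infinite. We may then restrict \eqref{gauss} to tuples whose eigenvalues $a_{jr}=e^{2y_{jr}}$ satisfy $\sum_{j,r}p_jy_{jr}=0$. By \eqref{had} and its equality case,
\[
\BL(\bL,\p)^{-2}=\inf_{u,v}\,\inf_y\,\prod_{s=1}^n\sum_{j,r}p_j\,e^{2y_{jr}}\langle L_jv_s,u_{jr}\rangle^2,
\]
where $y$ is subject to this constraint and $u,v$ run over all choices of orthonormal bases. For $b_1,\dots,b_n\geq0$, the inequality of arithmetic and geometric means gives
\[
(b_1\cdots b_n)^{1/n}=\inf\Bigl\{\frac1n\sum_se^{2z_s}b_s:\ \sum_sz_s=0\Bigr\}.
\]
Combining the last two displays, we express the constant as a minimal norm, as is customary in operator scaling (see \cite{AGLOW}):
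\begin{equation}\label{norm}
\BL(\bL,\p)^{-1/n}=\inf_{u,v}\,\inf_{w\in W}\,|e^wx_{u,v}(\bL)|.
\end{equation}
Here $x_{u,v}(\bL)$ is the vector with coordinates $(p_j/n)^{1/2}\langle L_jv_s,u_{jr}\rangle$, indexed by the triples $(j,r,s)$, and $e^w$ acts by coordinatewise multiplication. The subspace $W$ consists of the vectors $(y_{jr}+z_s)_{j,r,s}$ with $\sum_{j,r}p_jy_{jr}=\sum_sz_s=0$, so it depends only on $\p$ and the dimensions.

Fix $u$, $v$, $w\in W$ and $T\geq0$, and take $K$ and $w'$ from Lemma \ref{trunc}. The map $x=x_{u,v}$ is linear and has norm at most $1$. Since $e^{w'_i}\leq e^{w_i}+e^{-T}$ and $e^{w'_i}\leq e^{KT}$,
\begin{align*}
\BL(\bL,\p)^{-1/n}&\leq|e^{w'}x(\bL')|+|e^{w'}x(\bL-\bL')|\\
&\leq|e^{w}x(\bL')|+e^{-T}\|\bL'\|+e^{KT}\|\bL-\bL'\|.
\end{align*}
Put $\rho=\|\bL\|+\|\bL'\|$ and $\delta=\|\bL-\bL'\|$; we may suppose that $0<\delta\leq\rho$. Taking the infimum over $u$, $v$ and $w$, using \eqref{norm} for $\bL'$, and then exchanging $\bL$ and $\bL'$, we obtain
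\[
\bigl|\BL(\bL,\p)^{-1/n}-\BL(\bL',\p)^{-1/n}\bigr|\leq e^{-T}\rho+e^{KT}\delta.
\]
With $\alpha=1/(1+K)$ and $T=\alpha\log(\rho/\delta)$, both terms on the right equal $\rho^{1-\alpha}\delta^\alpha$.
\end{proof}

\end{document}
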